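\documentclass{amsart}

\usepackage{amssymb,amsmath}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbM}{{\mathbb M}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bP}{{\bf P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\fK}{{\mathfrak K}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\atp}{atp}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\An}{An}

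\title[MSO 0--1 Laws and Clique-Width]
{Monadic Second-Order 0--1 Laws for Classes of Bounded Clique-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $\cA$ be a class of finite relational structures that is closed under
disjoint unions and components, and is definable in monadic second-order
logic, with modular counting allowed. Suppose $\cA$ has bounded
clique-width, in a sense that applies to every finite signature. We prove
that $\cA$ has an unlabelled monadic second-order 0--1 law iff its ordinary
generating function has radius of convergence 1. Bell, Burris and Yeats
proved this for forests and asked if radius 1 also suffices for unary
functions; the answer is yes.

The width hypothesis cannot be removed. There are such definable classes of
planar graphs, and of circle graphs, that have radius 1 but not even a
first-order limit law. Consequently the radius criterion is valid within a
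minor-closed or vertex-minor-closed class of graphs exactly when that class
has bounded clique-width.
\end{abstract}

\maketitle

\section{Introduction}

Compton (\cite{Compton1987}, \cite{Compton1989}) discovered that, for many
classes of finite relational structures, one can decide whether a 0--1 law
holds just by counting. Call a nonempty class $\cA$ \emph{adequate} if it is
closed under disjoint unions and under taking components. Let $\cP$ be the
class of its connected members, and let $a(n)$ and $p(n)$ count the members
of $\cA$ and $\cP$ of size $n$ up to isomorphism. The \emph{radii}
$\rho_\bA$ and $\rho_\bP$ of these classes are the radii of convergence of
$\bA(x)=\sum a(n)x^n$ and $\bP(x)=\sum p(n)x^n$. Put
$d=\gcd\{n:p(n)>0\}$. The class $\cA$ has a \emph{0--1 law} for a logic if,
for each sentence, the proportion of members of size $nd$ that satisfy it
tends to 0 or to 1.

\begin{theorem}[Compton]\label{Compton}
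For an adequate class $\cA$ with $\rho_\bA>0$, the monadic second-order
(MSO) 0--1 law and the first-order 0--1 law are each equivalent to
\begin{equation}\label{test}
 \lim_{n\to\infty}\frac{a\big((n-1)d\big)}{a(nd)}\ =\ 1.
\end{equation}
\end{theorem}

Condition \eqref{test} forces $\rho_\bA=1$, but it is much harder to check.
It holds if $p(n)$ is polynomially bounded (Bell \cite{Bell2002}), and if
$p(n)$ itself satisfies the same ratio condition (Bell and Burris
\cite{BeBu2003}); the sandwich theorems of \cite{BeBu2004} give further
cases. Bell, Burris and Yeats showed that for forests, definability can take
the place of all such hypotheses.

\begin{theorem}[Bell, Burris and Yeats \cite{BBY}]\label{forests}
An adequate MSO-class of forests has a MSO 0--1 law iff $\rho_\bA=1$ iff
$\rho_\bP\ge1$.
\end{theorem}

They asked (\cite{BBY}, Problem 1) whether radius 1 still yields a MSO 0--1
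law for adequate MSO-classes of unary functions with finitely many unary
predicates. We know of no earlier answer. Other MSO limit laws, such as those
for labelled minor-closed classes \cite{HMNT} and for small permutation
classes \cite{MaRa}, concern different settings.

The natural general question is whether Theorem \ref{forests} needs any
restriction on the structures. We show that it does, and that bounded
clique-width is enough. Write CMSO for MSO with modular counting. Then
\emph{an adequate CMSO-class of bounded width, over any finite relational
signature, has a MSO 0--1 law iff $\rho_\bA=1$ iff $\rho_\bP\ge1$}
(Theorem \ref{main}). Width is defined in \S\ref{width sec}; it is bounded
for forests, for unary functions, for structures of bounded tree-width and
for graphs of bounded clique-width. Conversely, \emph{every minor-closed or
vertex-minor-closed class of graphs of unbounded clique-width contains an
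adequate MSO-class of radius 1 with no first-order limit law}
(Theorem \ref{counter} and Corollary \ref{dichotomy}).

The proof of Theorem \ref{forests} uses the unique decomposition of a rooted
tree to write down $\bP(x)$ explicitly. A structure of bounded width can have
a great many unrelated decompositions, and we obtain no formula for
$\bP(x)$. Instead there are three steps. The first is a structure theorem: in
a class of radius $\ge1$, every large member either can be cut in many
different ways or has a large part that carries little information. The
second turns this into a recursive inequality for $p(n)$. The third derives
from that inequality an asymptotic formula for $a(n)$, and with it
\eqref{test}.

Several ideas come from elsewhere. That two different pumpable pieces force
exponential growth is the starting point of \cite{BBY}. Replacing part of a
structure by a logically equivalent part is standard in the study of spectra
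(\cite{GuSh}, \cite{FiMa}). Idempotent factorizations of clique-width
decompositions, with order-like behavior treated separately from local
connectivity, are used by Boja\'nczyk, Grohe and Pilipczuk \cite{BGP} and by
Boja\'nczyk and Ohlmann \cite{BoOh}. The third step is an instance of the
saddle point method \cite{Hayman}, in the local limit form used for weighted
partitions in \cite{GSE}.

\section{Preliminaries}

Fix a finite relational signature with arities between $1$ and $r$, where
$r\ge2$, and write $[j]=\{1,\ldots,j\}$. Structures are finite, and one
letter denotes both a structure and its universe. Components and tree-width
refer to the Gaifman graph. We put $a(0)=1$, so that
\begin{equation}\label{part id}
 \bA(x)\ =\ \prod_{n\ge1}(1-x^n)^{-p(n)}.
\end{equation}
We will often use the fact that naming $b$ elements of structures of size at
most $n$ multiplies the number of isomorphism types by at most $n^b$.

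\subsection{Rank, Shape and Width}\label{width sec}

A \emph{tuple} in a set $X$ is a partial map $t$ from $[r]$ to $X$; its
values are its \emph{entries}. We write $t|Y$ for the restriction of $t$ to
$t^{-1}(Y)$. The notation $s\cup t$ presupposes that the domains are
disjoint. In a structure $G$, the \emph{atomic type} $\atp(t)$ consists of
$\dom t$ and a set of relation symbols. If $\dom t=[j]$ these are the
$j$-ary symbols that hold of $(t(1),\ldots,t(j))$; otherwise there are none.

For $X\subseteq G$ and tuples $s,s'$ in $X$, write $s\equiv_X s'$ if
$\dom s=\dom s'$ and
$$
 \atp(s\cup u)\ =\ \atp(s'\cup u)\quad\text{for all tuples $u$ in }
 G\smallsetminus X.
$$
The \emph{rank} of $X$ is the number of classes of $\equiv_X$. The
\emph{shape} of $X$ is the isomorphism type of the substructure on $X$
equipped with $\equiv_X$. We say $G$ has \emph{width} $\le k$ if its elements
are the leaves of a rooted binary tree in which the set of leaves below each
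node has rank $\le k$. These sets will themselves be called \emph{nodes}.
This is a variant of Blumensath's partition width \cite{Blum}, which extends
clique-width to arbitrary signatures.

\begin{lemma}\label{examples}
Classes of graphs of bounded clique-width, classes of structures of bounded
tree-width, and the class of forests (as posets) have bounded width.
\end{lemma}
\begin{proof}
Let $X$ be the vertex set of a subexpression of a clique-width expression.
The $\equiv_X$-class of a tuple is determined by its atomic type and the
current labels of its entries.

Given a rooted binary tree decomposition, work upwards. At each bag, unite
the sets built at its children, and then add one at a time the elements for
which this is the highest bag. Each set $X$ so obtained has all its outside
neighbors in the bag. Hence the $\equiv_X$-class of $s$ is determined by the
$\atp(s\cup u)$ with $u$ in the bag.

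For forests use unions of sibling subtrees. All elements of such a set are
related in the same way to the rest of the forest.
\end{proof}

\begin{lemma}\label{rank lem}
Let $X,Y\subseteq G$ have rank $\le k$.
\begin{enumerate}
\item The ranks of $G\smallsetminus X$, $X\cup Y$ and $X\cap Y$ are bounded
in terms of $k$.
\item The shapes of $X$ and $G\smallsetminus X$ determine $G$ up to a number
of possibilities bounded in terms of $k$.
\item The shape of $Y$ determines the set of shapes of the subsets of $Y$.
\item The class of all structures of width $\le k$ has positive radius.
\end{enumerate}
\end{lemma}
\begin{proof}
The class of a tuple $u$ in $G\smallsetminus X$ is determined by the
$\atp(s\cup u)$, with $s$ running over representatives for $\equiv_X$. Given
a tuple in $X\cup Y$, replace its part in $X$ by the representative for
$\equiv_X$, and then replace the part in $Y$ of the result by the
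representative for $\equiv_Y$. Both moves preserve the
$\equiv_{X\cup Y}$-class, and there are at most $k^2$ outcomes. This gives
(a).

For (b), $\atp(s\cup u)$ depends only on the classes of $s$ in $X$ and $u$ in
$G\smallsetminus X$, so it suffices to supply a table of bounded size. For
(c), if $F\subseteq Y$ then $s\equiv_F s'$ iff $s\cup u\equiv_Y s'\cup u$ for
all $u$ in $Y\smallsetminus F$.

If a node $X$ has children $X',X''$, then the class of $s$ in $X$ depends
only on the classes of $s|X'$ and $s|X''$. So a structure of size $n$ and
width $\le k$ is described by a binary tree with $n$ leaves and a table of
bounded size at each node. This gives (d).
\end{proof}

\subsection{Types and Substitution}

\emph{From here to the end of \S\ref{structure sec}, $\cP$ is a CMSO-class of
structures of width $\le k$, with $\rho_\bP\ge1$.} Thus
$\sum_{m\le n}p(m)\le e^{o(n)}$. Constants may depend on $\cP$, $k$ and the
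signature. The letter $c$ denotes a positive integer constant whose value may
change from one statement to the next.

Fix $q\ge r+2$ that bounds the quantifier rank and the moduli of a sentence
defining $\cP$. \emph{Type} will mean $q$-type (see the Appendix).

A \emph{labelled set} is a finite set with a map $\lambda$ from its tuples to
a fixed finite set of labels. We regard it as a structure with one relation
for each pair (domain, label), so its type records which pairs occur. A
labelling of $X\subseteq G$ is \emph{exact} if $\lambda(s)=\lambda(s')$ is
equivalent to $s\equiv_Xs'$. For example, $\atp$ is an exact labelling of
$G$, and we identify $G$ with this labelled set.

Let $F\subseteq Y\subseteq G$ have exact labellings $\lambda_F,\lambda_Y$,
and let $(Z,\lambda_Z)$ have the same type as $(F,\lambda_F)$. Define $Y[Z]$
to be the disjoint union of $Y\smallsetminus F$ and $Z$, labelled by
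$$
 \lambda(u\cup s)\ :=\ \lambda_Y(u\cup s^\circ)
 \qquad(u\text{ in }Y\smallsetminus F,\ s\text{ in }Z),
$$
where $s^\circ$ is a tuple in $F$ with $\lambda_F(s^\circ)=\lambda_Z(s)$. By
exactness the choice of $s^\circ$ does not matter.

\begin{lemma}\label{subst}
$Y[Z]$ has the same type as $Y$. If the elements of $Y\smallsetminus F$ are
named, then $Y[Z]$ determines $Z$.
\end{lemma}
\begin{proof}
Label each tuple $u$ in $Y\smallsetminus F$ by the function
$\lambda_F(s^\circ)\mapsto\lambda_Y(u\cup s^\circ)$. Then $Y[Z]$ has a
quantifier-free definition in the disjoint union of this labelled set and
$Z$. As $Y[F]=Y$, the first claim follows from Proposition \ref{FV}. By
exactness, $\dom s$ and the function $u\mapsto\lambda_Y(u\cup s^\circ)$
determine the $\equiv_F$-class of $s^\circ$, and hence $\lambda_Z(s)$.
\end{proof}

\begin{lemma}\label{shape count}
For each $k'$ there is a $c$ such that the number of shapes of $m$-element
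sets of rank $\le k'$ in members of $\cP$ is at most
$(m+c)^c\sum_{j=0}^c p(m+j)$.
\end{lemma}
\begin{proof}
Let $X\subseteq G\in\cP$ be such a set. Label its complement exactly, using a
bounded set of labels, and let $Z$ be a smallest labelled set of the same
type. There are finitely many types, so $|Z|\le c$. Then $G[Z]\in\cP$, and
$X$ has the same shape in $G[Z]$ as in $G$. That shape is determined by
$G[Z]$ and the position of $Z$ in it.
\end{proof}

\begin{corollary}\label{pump cor}
There is a $c$ such that, for all large $n$,
\begin{equation}\label{P1}
 p(n)\ \le\ n^c\sum_{j=1}^c p(n-j).
\end{equation}
\end{corollary}
\begin{proof}
Let $c_0$ be the constant that Lemma \ref{shape count} gives for complements
of sets of rank $\le k$. In a large $G\in\cP$, passing repeatedly to the
larger child leads to a node $X$ with $c_0<|X|\le2c_0$. There are boundedly
many shapes for $X$. Now apply Lemma \ref{shape count} to
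$G\smallsetminus X$, and use Lemma \ref{rank lem}(b).
\end{proof}

\section{Blocks, Anchored Sets and Cells}\label{structure sec}

In this section a member of $\cP$ is cut into a long sequence of blocks of
the same type. The elements of a block are of two sorts. Some are anchored to
their place in the sequence, like the points of a long path or of a linear
order. The others form cells that can be permuted freely, like the legs of a
subdivided star. We will see that radius $\ge1$ leaves only polynomially many
possibilities for the anchored part, and limits the nesting of cells.

\subsection{The Product Construction}

Let $\Lambda$ consist of $1,\ldots,k$ and all the atomic types. Let $\bbM$ be
the finite monoid whose elements are a zero $0$ and the pairs $(I,f)$ with
$I\subseteq[r]$ and $f:\Lambda\to\Lambda$, where
$$
 (I,f)(J,g)\ :=\
 \begin{cases}(I\cup J,\ g\circ f)&\text{if }I\cap J=\emptyset,\\
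 0&\text{otherwise.}\end{cases}
$$
We call $I$ the \emph{domain} of $(I,f)$. Put $\pi(I,f)=f(1)$ if this is an
atomic type with domain $I$, and otherwise let $\pi(I,f)$ be the atomic type
with domain $I$ and no relation symbols. Put $\pi(0)=0$.

An \emph{$\bbM$-set} is a labelled set $(B,\mu)$ in which each $\mu(t)$ is a
nonzero element of $\bbM$ with the same domain as $t$. It defines a structure
$\langle B\rangle$ on $B$ by $\atp(t)=\pi(\mu(t))$. The \emph{product} $BB'$
of two $\bbM$-sets is their disjoint union, labelled by
\begin{equation}\label{product}
 \mu(t)\ :=\ \mu_B(t|B)\,\mu_{B'}(t|B').
\end{equation}
This is associative. By Proposition \ref{FV} the types of $\bbM$-sets form a
finite monoid, and the type of $B$ determines whether
$\langle B\rangle\in\cP$. In $\langle B'BB''\rangle$ the set $B$ has rank at
most $|\bbM|$, since $\mu_B(s)$ determines the class of $s$.

\begin{lemma}\label{chain}
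If $\emptyset=X_0\subseteq X_1\subseteq\cdots\subseteq X_N=G$ have rank
$\le k$, then the sets $B_i=X_i\smallsetminus X_{i-1}$ can be made into
$\bbM$-sets with $G=\langle B_1\cdots B_N\rangle$.
\end{lemma}
\begin{proof}
Choose exact labellings $\lambda_i$ of the $X_i$ with values in $\Lambda$,
where $\lambda_0(\emptyset)=1$ and $\lambda_N=\atp$. For $u$ in $B_i$ put
$\mu(u)=(\dom u,f_u)$, where $f_u$ is any function satisfying
$f_u(\lambda_{i-1}(s))=\lambda_i(s\cup u)$ for $s$ in $X_{i-1}$. Such a
function exists by exactness. By induction, the function attached to $t$ in
$B_1\cdots B_i$ sends $1$ to $\lambda_i(t)$.
\end{proof}

\subsection{Frames and Colors}

A \emph{frame} is a triple $(\tau,e,\tau')$ of types of $\bbM$-sets with
$$
 e^2=e,\qquad \tau e=\tau,\qquad e\tau'=\tau',
$$
such that sets of type $e$ are nonempty, and $\langle TH\rangle\in\cP$ when
$T,H$ have types $\tau,\tau'$. There are finitely many frames. Once a frame
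is given, $T$ and $H$ always have these types, and a \emph{block} is an
$\bbM$-set of type $e$. A product $W$ of blocks is a block, and
$\langle TWH\rangle\in\cP$.

For a type $\xi$ let $V(\xi)\subseteq\bbM$ consist of $0$ and the labels that
occur in a set of type $\xi$. Then $V(\xi\xi')=V(\xi)V(\xi')$. The empty tuple
has the same label $\iota$ in every block, and $\iota^2=\iota$. On the monoid
$\iota V(e)\iota$ put
$$
 m\sim m'\quad\text{iff}\quad \pi(amb)=\pi(am'b)\
 \text{ for all }a\in V(\tau),\ b\in V(\tau').
$$
This is a congruence because $\tau e=\tau$ and $e\tau'=\tau'$. It respects
domains, and $0$ is alone in its class. Let $\Gamma$ be the quotient monoid.
The \emph{color} $\gamma(t)\in\Gamma$ of a tuple $t$ in a block is the class
of $\iota\mu(t)\iota$. The empty tuple has color $1$, and every nonzero
element of $\Gamma$ occurs as a color in every block.

\begin{lemma}\label{color lem}
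Let $W=B_1\cdots B_R$ be a product of blocks.
\begin{enumerate}
\item A tuple in $B_i\cdots B_j$ has the same color there as in $W$.
\item If $s$ is in $B_1\cdots B_{i-1}$ and $t$ is in $B_{i+1}\cdots B_R$,
then $\gamma(s\cup t)=\gamma(s)\gamma(t)$.
\item Let $s$ be a tuple in $W$ that misses $B_1$ and $B_R$. In
$\langle TWH\rangle$, the color $\gamma(s)$ and the function
$(a,b)\mapsto\atp(a\cup s\cup b)$, for $a$ in $T$ and $b$ in $H$, determine
each other by a rule that does not depend on $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
A block that a tuple misses contributes the factor $\iota$ to its label. This
gives (a) and (b). In (c) it gives $\mu_W(s)=\iota\mu_W(s)\iota$, and the
claim is then the definition of $\sim$.
\end{proof}

\subsection{Links}

Define \emph{$\Gamma$-sets} and their products in the same way as for
$\bbM$. A block is a $\Gamma$-set under $\gamma$, and so is any subset of a
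$\Gamma$-set.

A \emph{link} of a $\Gamma$-set is a subset $S$, with $1\le|S|\le r$, that is
not the product of two nonempty subsets. In other words, there is no proper
partition $S=U\cup U'$ with $\gamma(t)=\gamma(t|U)\gamma(t|U')$ for all
tuples $t$ in $S$. A tuple is \emph{short} if it lies in a link. The
\emph{components} of a $\Gamma$-set are those of its hypergraph of links;
these are the only components used in the rest of \S\ref{structure sec}. A
link is \emph{central} if the colors of all its tuples lie in the center of
$\Gamma$, and a component is \emph{central} if all its links are.

The statement that $\{x_1,\ldots,x_r\}$ is a link, or a central link, is
quantifier-free. Hence each statement about links and components that we
transfer below, between sets of the same type, has quantifier rank at most
$r+2\le q$.

\begin{lemma}\label{split lem}
Let $Z$ be a $\Gamma$-set.
\begin{enumerate}
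\item Every nonempty subset with at most $r$ elements is a product of links.
\item If $F$ is a union of central components, then $Z$ is the product of $F$
and $Z\smallsetminus F$, and $F$ is the product of its components in any
order.
\item If $Z$ is a product of connected $\Gamma$-sets, then these are its
components.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (a) follows by induction on the size. For (b), write the set of entries
of a tuple $t$ as a product of links. Each lies inside $F$ or outside $F$, and
those inside are central. Moving them to the front gives
$\gamma(t)=\gamma(t|F)\gamma(t|Z\smallsetminus F)$. The second assertion
follows by repeating this. For (c), a set that meets two factors is not a
link.
\end{proof}

\begin{lemma}\label{link lem}
Let $W=B_1\cdots B_R$ be a product of blocks.
\begin{enumerate}
\item Every link of $W$ lies within one block or two consecutive blocks.
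\item If $g$ is the color of a short tuple of $W$, then every block has a
short tuple of color $g$. If $g$ is not central, then there is a color $g'$
of a short tuple with $gg'\ne g'g$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (a) fails, then $W=UBU'$ for blocks $U,B,U'$ such that some link meets
both $U$ and $U'$. By Proposition \ref{FV} the same is true in $UB^rU'$. But
such a link misses one of the $r$ copies of $B$, contrary to Lemma
\ref{color lem}(b).

The first part of (b) holds because all blocks have the type of $W$. The
second holds because, by Lemma \ref{split lem}(a), each nonzero element of
$\Gamma$ is a product of colors of short tuples.
\end{proof}

\begin{definition}
An element $v$ of a block $B$ is \emph{free} if its component in
$U_1U_2BU_3U_4$ is central and misses $U_1$ and $U_4$. Here the $U_i$ are
blocks, and by Proposition \ref{FV} their choice does not matter. The other
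elements of $B$ form its \emph{anchored set} $\An(B)$.
\end{definition}

\begin{lemma}\label{free lem}
Let $W=B_1\cdots B_R$ be a product of blocks, and let $v\in B_i$ with
$3\le i\le R-2$. Let $C$ be the component of $v$ in $W$. Then $v$ is free iff
$C$ is central and misses $B_1$ and $B_R$, iff $C$ is central and lies in
$B_{i-1}B_iB_{i+1}$.
\end{lemma}
\begin{proof}
Group the factors first so that $U_1=B_1$ and $U_4=B_R$, and then so that
$U_2=B_{i-1}$ and $U_3=B_{i+1}$.
\end{proof}

\subsection{Counting Anchored Sets}

The shape of $\An(B)$ in $\langle TBH\rangle$ involves $T$ and $H$ only
through the labels that occur in them. So it depends only on $B$ and the
frame.

\begin{proposition}\label{anchor prop}
There is a $c$ such that, for $n\ge2$, the sets $\An(B)$ with $|B|\le n$,
taken over all frames, have at most $n^c$ shapes.
\end{proposition}
\begin{proof}
Fix a frame, sets $T,H$ and a block $Z$. We may assume $n\ge|Z|$. Let $\cB$
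be a set of blocks of size $\le n$ whose anchored sets have distinct shapes.
For a word $\omega=(B_1,\ldots,B_L)\in\cB^L$ put
$$
 W_\omega\ :=\ Z^5B_1Z^5B_2\cdots Z^5B_LZ^5,\qquad
 G_\omega\ :=\ \langle TZW_\omega ZH\rangle\in\cP.
$$
Number the factors of $W_\omega$ from $1$ to $6L+5$, so that $B_j$ has
position $6j$. Name all elements outside $W_\omega$, and all elements of its
first and last factors. The number of names is fixed, and $|G_\omega|=O(nL)$.
Since $\rho_\bP\ge1$, the named structures fall into $e^{o(L)}$ isomorphism
classes as $L\to\infty$ with $n$ fixed. We will show that each class arises
from at most
\begin{equation}\label{fibre}
 \big(Cn^{r+2}\big)^{5|Z|(L+1)}
\end{equation}
words, with $C$ independent of $n$ and $L$. Taking $L$th roots then gives
$|\cB|\le(Cn^{r+2})^{5|Z|}$, which proves the proposition.

Fix $\omega$. For each $\omega'=(B'_1,\ldots,B'_L)$ in the same class,
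identify $G_{\omega'}$ with $G_\omega$ by an isomorphism that respects the
names. By Lemma \ref{color lem}(c), $W_\omega$ and $W_{\omega'}$ become the
same $\Gamma$-set $W$. It has two factorizations, and we write $\pos v$ and
$\pos'v$ for the positions of the factors containing $v$. Let $A$ be the
union of those components of $W$ that are not central or that contain a named
element. The set $A$ does not depend on $\omega'$, and by Lemma
\ref{free lem},
\begin{equation}\label{A cap}
 A\cap B'_j\ =\ \An(B'_j).
\end{equation}
Call an element of $A$ a \emph{marker} if it lies in a copy of $Z$ in the
factorization given by $\omega'$. Its \emph{address} is the position of that
copy together with the corresponding element of $Z$. The \emph{marker map} of
$\omega'$ is the partial map that sends addresses to markers. We show that
\eqref{fibre} bounds the number of marker maps, and that the marker map
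determines $\omega'$.

\smallskip
\emph{Steps are short in both factorizations.}
Say that $u,v\in A$ are one \emph{step} apart if they lie in a common link,
or if $|\pos'u-\pos'v|\le1$ and they are entries of short tuples $s,s'$ of
the same noncentral color $g$. A step changes $\pos'$ by at most 1. We claim
that
\begin{equation}\label{step}
 |\pos u-\pos v|\ \le\ (8n+1)^r+5.
\end{equation}
For a common link this follows from Lemma \ref{link lem}(a). In the other
case take $g'$ as in Lemma \ref{link lem}(b). Its domain is disjoint from
that of $g$, as otherwise $gg'=g'g=0$. Let $\Delta$ be the number of short
tuples $t$ of color $g'$ with $\gamma(s\cup t)\ne\gamma(s'\cup t)$.

In the factorization given by $\omega$, each factor between $u$ and $v$, at
distance at least 3 from both, contains such a $t$: by Lemma
\ref{color lem}(b) the two colors are $gg'$ and $g'g$. So
$\Delta\ge|\pos u-\pos v|-5$. In the factorization given by $\omega'$,
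suppose $u$ and $v$ have positions in $\{i,i+1\}$. A short tuple of color
$g'$ that lies wholly in positions $\le i-3$, or wholly in positions
$\ge i+4$, gives the same color with $s$ as with $s'$. So each $t$ counted by
$\Delta$ lies in positions $i-3,\ldots,i+4$, and $\Delta\le(8n+1)^r$. This
proves \eqref{step}.

\smallskip
\emph{There are few marker maps.}
From any element of $A$, steps lead to a named element. Indeed, links lead
either to a named element or to an entry of a short tuple of noncentral
color. From such an entry, Lemma \ref{link lem}(b) lets us step to the left
one factor at a time.

For each unnamed marker $v$, choose a shortest sequence of steps to a named
element, and let $v^-$ be the next marker in the sequence. The elements
strictly between $v$ and $v^-$ all lie in a single $B'_j$. Hence
$|\pos'v-\pos'v^-|\le2$, and at most $n+1$ steps separate $v$ from $v^-$. By
\eqref{step}, once $v^-$ is located in $W$ there are $O(n^{r+2})$ candidates
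for $v$.

To specify the marker map, first say which of the $5|Z|(L+1)$ addresses
belong to markers, and for each unnamed marker $v$ give the address of $v^-$.
This takes boundedly many choices per address. The named markers have known
locations, and iterating $v\mapsto v^-$ always reaches one of them. So the
remaining markers can be located one after another. This gives the bound
\eqref{fibre}.

\smallskip
\emph{The marker map determines $\omega'$.}
Let $v\in A$ not be a marker, so that $v\in B'_j$ for some $j$. We recover
$j$ from $W$ and the marker map. Follow a shortest path along links from $v$
to an element $u$ that is a marker or is an entry of a short tuple of
noncentral color. All earlier elements of the path lie in $B'_j$.

If $u$ is a marker, its position is $6j\pm1$, and its address gives $j$.
Otherwise $u\in B'_j$, and $u$ is an entry of a short tuple $s$ of noncentral
color $g$, lying in positions $6j-1,6j,6j+1$. Fix a short tuple $t$ in $Z$
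whose color $g'$ does not commute with $g$, and let $t_i$ be its copy at
position $6i+3$. The entries of $t_i$ are markers, so $t_i$ is known. By
Lemma \ref{color lem}(b), $\gamma(s\cup t_i)$ equals $g'g$ for $i<j$ and
$gg'$ for $i\ge j$. Again $j$ is determined.

Thus the sets in \eqref{A cap} are known as subsets of $G_\omega$. Their
shapes identify the members $B'_j$ of $\cB$.
\end{proof}

\subsection{Cells}

A \emph{presentation} of $G\in\cP$ consists of a frame and an expression
$G=\langle TB_1\cdots B_RH\rangle$ in which the $B_i$ are blocks. Its
\emph{cells} are the central components of $W=B_1\cdots B_R$ that miss the
first $r$ and the last $r$ blocks. By Lemma \ref{free lem}, if
$r+2\le i\le R-r-1$, then the free elements of $B_i$ are those that lie in
cells, and a cell that meets $B_i$ lies in $B_{i-1}B_iB_{i+1}$.

\begin{lemma}\label{cell lem}
Let $F$ be a union of cells of one presentation. Then $\gamma$ is an exact
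labelling of $F$, so $F$ has rank $\le|\bbM|$. Given the frame, the
$\Gamma$-set $F$ determines the shape of $F$, and each shape arises from at
most $|\bbM|^{|\bbM|}$ nonisomorphic $\Gamma$-sets.
\end{lemma}
\begin{proof}
By Lemma \ref{color lem}(c), $s\equiv_Fs'$ implies $\gamma(s)=\gamma(s')$.
Conversely, let $s$ be a nonempty tuple in $F$, and let $u$ be a tuple in
$G\smallsetminus F$ with disjoint domain. Then $u$ has fewer than $r$
entries, so it misses some $B_i$ with $i\le r$ and some $B_j$ with $j>R-r$.
Let $u_0$ be its part between $B_i$ and $B_j$. Absorb the blocks before $B_i$
into $T$, and those after $B_j$ into $H$. By Lemma \ref{color lem}(c),
$\atp(s\cup u)$ is determined by $u$ and $\gamma(s\cup u_0)$. The latter
equals $\gamma(s)\gamma(u_0)$, by Lemma \ref{split lem}(b). So the labelling
is exact.

Lemma \ref{color lem}(c) also shows that $\gamma(s)$ determines $\atp(s)$, so
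$\gamma$ determines the shape. To recover $\gamma$ from the shape one only
has to assign a color to each class of $\equiv_F$.
\end{proof}

The \emph{kind} of a cell is its frame together with its type as a
$\Gamma$-set. Let $\kappa\ge1$ bound the number of kinds. Choose $m_0\ge1$ so
that, for every frame, the $m_0$th power of every type of $\Gamma$-set is
idempotent.

\begin{lemma}\label{nest lem}
Let $Y$ be a cell of a presentation of $G\in\cP$. Then no presentation of $G$
has $m_0$ distinct cells that are contained in $Y$ and have the same kind as
$Y$.
\end{lemma}
\begin{proof}
Suppose there are such cells. Let $F$ be their union, and put
$b=|Y\smallsetminus F|$. By Lemma \ref{cell lem}, $Y$ and $F$ are exactly
labelled by the colors from their respective presentations. Let $\xi$ be the
type of $Y$, and let $y(n)$ be the number of $\Gamma$-sets of type $\xi$ and
size $\le n$, up to isomorphism. All of them are connected. Substituting them
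for $Y$ in $G$ gives members of $\cP$, so by Lemma \ref{subst},
\begin{equation}\label{y small}
 y(n)\ \le\ (n+|G|)^{|G|}\sum_{j\le n+|G|}p(j)\ \le\ e^{o(n)}.
\end{equation}

By Lemma \ref{split lem}(b), $F$ has type $\xi^{m_0}$. Let $m$ be a positive
multiple of $m_0$, and let $Z_1,\ldots,Z_m$ have type $\xi$. Their product
has the type of $F$, so $Y[Z_1\cdots Z_m]$ is defined and has type $\xi$.
Taking all $Z_i=Y$ and varying $m$ shows that $\log y(n)\ge\log n-O(1)$ for
large $n$. Moreover, with $b$ elements named, $Y[Z_1\cdots Z_m]$ determines
the multiset of the $Z_i$, by Lemmas \ref{subst} and \ref{split lem}(c).
Hence
$$
 y(mn+b)\ \ge\ \frac{y(n)^m}{m!\,(mn+b)^b}.
$$
Fix such an $m>b+1$. Starting from a large $n_0$, put $n_{j+1}=mn_j+b$, so
that $n_j\le m^j(n_0+b)$. Iterating the inequality gives
\begin{align*}
 \frac{\log y(n_j)}{m^j}
 &\ \ge\ \log y(n_0)-\sum_{i\ge1}
   \frac{\log m!+b\log\big(m^i(n_0+b)\big)}{m^i}\\
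 &\ \ge\ \Big(1-\frac b{m-1}\Big)\log n_0-O(1),
\end{align*}
uniformly in $j$ and $n_0$. For large $n_0$ the right side is positive, and
this contradicts \eqref{y small}.
\end{proof}

\subsection{The Structure Theorem}

By Lemma \ref{rank lem}(a), we can fix $k_1\ge|\bbM|$ that bounds the ranks
of $X\cap Y$ and $X\smallsetminus Y$ whenever $X$ and $Y$ have rank
$\le|\bbM|$.

\begin{proposition}\label{structure thm}
There is a $c$ such that, for every integer $K\ge2$ and every $G\in\cP$ of
size $n\ge K^c$, one of the following holds.
\begin{enumerate}
\item The subsets of $G$ of rank $\le k_1$ have at least $2^K$ shapes.
\item $G$ has disjoint subsets $X,X'$ of the same shape, of rank $\le k_1$
and size $\ge n/K^c$.
\item For some block $B$ of a presentation of $G$, the set $X=\An(B)$ has
rank $\le k_1$ and size $\ge n/K^c$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume that (a) fails. Put $R=2r+2+6k_1+3\kappa m_0$. By Ramsey's theorem,
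choose $N$ so that every map from the pairs in $\{0,\ldots,N\}$ to types of
$\bbM$-sets is constant on the pairs from some set of $R+3$ indices. Put
$$
 K'\ :=\ K+|\bbM|^2,\qquad \eta\ :=\ \frac{4^{-N}}{6K'}.
$$
The cells of any presentation of $G$ fall into fewer than $K'$ isomorphism
classes of $\Gamma$-sets. Otherwise their unions would give $2^{K'}$
nonisomorphic $\Gamma$-sets, and so at least $2^K$ shapes, by Lemma
\ref{cell lem}.

\smallskip
\emph{Claim.} Let $Y\subseteq G$ have rank $\le|\bbM|$ and size $\ge4^N$.
Then either (b) or (c) holds with $\eta|Y|$ in place of $n/K^c$, or some
presentation has $m_0$ cells of one kind that are contained in $Y$ and have
size $\ge\eta|Y|$.

\smallskip
Descend from the root of a tree that witnesses width $\le k$, always passing
to a child that contains at least half of the remaining elements of $Y$. For
each $j=0,\ldots,N$ we meet a node that contains more than $4^{-j}|Y|/2$ and
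at most $4^{-j}|Y|$ elements of $Y$. Apply Lemma \ref{chain} to these nodes,
and assign to each pair of them the type of the product of the factors
between them. By the choice of $N$ we get $R+2$ consecutive factors of the
same idempotent type. Absorb the first into the part before it and the last
into the part after it. This yields a presentation
$$
 G\ =\ \langle TB_1\cdots B_RH\rangle\qquad\text{with}\qquad
 |B_i\cap Y|\ \ge\ 4^{-N}|Y|\quad\text{for all }i.
$$

The set $D=Y\cap(B_1\cdots B_R)$ has rank $\le k_1$. From each
$\equiv_D$-class that contains a short tuple missing $B_1$ and $B_R$, choose
one such tuple. Call $i$ \emph{good} if $r+2\le i\le R-r-1$ and no chosen
tuple meets $B_{i-2}\cdots B_{i+2}$. Each chosen tuple excludes at most six
indices, so at least $3\kappa m_0$ indices are good.

Let $i$ be good, and let $S$ be a central link in $B_{i-1}B_iB_{i+1}$. We
show that $S$ lies inside $Y$ or outside $Y$. Let $s$ be a tuple in $S\cap Y$
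and $u$ a tuple in $S\smallsetminus Y$, and let $s^*\equiv_Ds$ be the chosen
tuple. By Lemma \ref{color lem}(c),
$$
 \gamma(s^*)=\gamma(s)\qquad\text{and}\qquad
 \gamma(s^*\cup u)=\gamma(s\cup u).
$$
Being short, $s^*$ lies wholly before $B_{i-2}$ or wholly after $B_{i+2}$. So
Lemma \ref{color lem}(b) and the centrality of $S$ give
$\gamma(s\cup u)=\gamma(s)\gamma(u)$. Thus $S$ is the product of $S\cap Y$
and $S\smallsetminus Y$, and one of these must be empty. It follows that
\emph{every cell that meets $B_i\cap Y$ is contained in $Y$}.

The set $\An(B_i)$ is $B_i$ with a union of cells removed, so it has rank
$\le k_1$. If it contains half of $B_i\cap Y$, we have (c). Otherwise the
cells that meet $B_i\cap Y$ have total size at least $4^{-N}|Y|/2$. Those in
some one isomorphism class then have total size at least $3\eta|Y|$. If there
are $j\ge2$ of them, two disjoint families of $\lfloor j/2\rfloor$ cells give
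(b), by Lemmas \ref{split lem}(b) and \ref{cell lem}.

So we may assume that each good $B_i$ meets a cell of size $\ge\eta|Y|$
contained in $Y$. Such a cell meets at most three blocks. Hence there are at
least $\kappa m_0$ of these cells, and $m_0$ of them have the same kind. This
proves the Claim.

\smallskip
Choose $c$, independent of $K\ge2$, with $\eta^{\kappa+1}K^c\ge4^N$, and
suppose that (b) and (c) fail. Starting from $Y_0=G$, the Claim gives cells
$Y_1\supseteq\cdots\supseteq Y_{\kappa+1}$ with $|Y_j|\ge\eta^jn$, where
$Y_{j-1}$ contains $m_0$ cells, from one presentation, of the kind of $Y_j$.
Some $Y_i$ and $Y_j$ with $1\le i<j$ have the same kind. Since
$Y_{j-1}\subseteq Y_i$, this contradicts Lemma \ref{nest lem}.
\end{proof}

\begin{corollary}\label{ineq cor}
There are $c$ and $\varepsilon\in(0,1/20]$ such that, for all large $n$,
\begin{equation}\label{P2}
 p(n)\ \le\ e^{n^{1/20}}\sum_{m\le n-n^{19/20}}p(m)
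 \ +\ e^{-n^\varepsilon}\sum_{i+j\le n+c}p(i)p(j).
\end{equation}
\end{corollary}
\begin{proof}
Let $c_1$ be the constant of Proposition \ref{structure thm}. Put
$\varepsilon=1/(100c_1)$ and $K=\lceil n^{2\varepsilon}\rceil$, so that
$K^{c_1}=O(n^{1/50})$.

Count the pairs consisting of a $G\in\cP$ of size $n$ and the shape of a
subset of $G$ of rank $\le k_1$. By Lemmas \ref{rank lem} and
\ref{shape count} there are at most $n^{O(1)}\sum_{i+j\le n+c}p(i)p(j)$ such
pairs. Each $G$ in case (a) occurs in at least $2^K$ of them. So the second
term of \eqref{P2} accounts for these $G$.

Any other $G$ has a set $X$ as in (b) or (c). By Lemma \ref{shape count}, the
shape of $G\smallsetminus X$ has at most
$n^{O(1)}\sum_{m\le n-n^{19/20}}p(m)$ possibilities. In case (b), the shape
of $X$ is that of a subset of $G\smallsetminus X$ of rank $\le k_1$. As (a)
fails, Lemma \ref{rank lem}(c) leaves fewer than $2^K$ choices for it. In
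case (c), Proposition \ref{anchor prop} leaves $n^{O(1)}$ choices. Now apply
Lemma \ref{rank lem}(b), and note that $2^Kn^{O(1)}\le e^{n^{1/20}}$ for
large $n$.
\end{proof}

\section{The Class $\fK$ of Power Series}

Let $\fK$ be the set of $\bP(x)\in x\cdot\bbN[[x]]$ that have radius of
convergence 1 and satisfy \eqref{P1} and \eqref{P2} for all large $n$, for
some integer $c\ge2$ and some $\varepsilon\in(0,1/20]$. In this section
$\bP(x)\in\fK$, the series $\bA(x)$ is given by \eqref{part id}, and $d$ is
the gcd of the \emph{support} $\{m:p(m)>0\}$.

Write $x=e^{-t}$. All estimates are for $t\to0^+$, and $f\ll g$ means
$f=O(g)$. Put
$$
 w_m:=x^m\sum_{ij=m}\frac{p(i)}j,\qquad
 \nu:=\sum_m mw_m,\qquad \sigma^2:=\sum_m m^2w_m,
$$
so that $\bA(xe^{i\theta})=\exp\big(\sum_m w_me^{im\theta}\big)$. Also put
$$
 S\ :=\ \bP(x),\qquad
 M\ :=\ \max\big(t^{-6/5},\ (\log S)^{2/\varepsilon}\big).
$$
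The support is infinite, so by \eqref{P1} it meets every interval of $c$
consecutive large integers. Therefore $S\gg t^{-1}$ and $\sigma^2\gg t^{-3}$.

\subsection{The Tail}

\begin{lemma}\label{tail}
$\sum_{m>M}m^3w_m=o(1)$, $M=o(\sigma)$, and $\sigma\ll S^3$.
\end{lemma}
\begin{proof}
For $m>M$ we have $t\ge m^{-5/6}$. So \eqref{P2} gives
$$
 p(m)x^m\ \le\ S\exp\big(m^{1/20}-m^{7/60}\big)
 +x^{-c}S^2e^{-m^\varepsilon}\ \ll\ S^2e^{-m^\varepsilon}.
$$
The other terms of $w_m$ have $i\le m/2$, and they total at most
$Se^{-tm/2}\le S\exp(-m^{1/6}/2)$. Since $m^\varepsilon\ge(\log S)^2$,
$$
 \sum_{m>M}m^3w_m\ \ll\
 S^2e^{-(\log S)^2/2}\sum_{m\ge1}m^3e^{-m^\varepsilon/2}\ =\ o(1).
$$
The second claim follows from $\sigma^2\gg t^{-3}$ and $\sigma^2\ge S$.
Finally $\sum w_m\le S/(1-x)\ll S^2$ and $M\ll S^{6/5}$, so
$\sigma^2\le M^2\sum w_m+o(1)\ll S^6$.
\end{proof}

\subsection{The Minor Arcs}

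Let $\|\theta\|$ be the distance from $\theta$ to $2\pi\bbZ$, and let $Q=c!$.
We have $|\bA(xe^{i\theta})|/\bA(x)=e^{-D(\theta)}$, where
$$
 D(\theta)\ :=\ \sum_mw_m(1-\cos m\theta)\ \gg\ \sum_mw_m\|m\theta\|^2.
$$

\begin{lemma}\label{minor}
$D(\theta)/\log S\to\infty$, uniformly for $\|Q\theta\|\ge1/M$.
\end{lemma}
\begin{proof}
Put $\varphi=\|Q\theta\|$. We use the inequalities
$$
 \|m\theta\|+\|m'\theta\|\ \ge\ \|(m'-m)\theta\|,\qquad
 \|j\theta\|\ \ge\ \varphi/Q\quad(1\le j\le c).
$$

Suppose first that $M=(\log S)^{2/\varepsilon}$. By Lemma \ref{tail}, some
$m\le M$ has $p(m)x^m\ge S/(2M)$. This quantity tends to infinity, so $m$ is
large. By \eqref{P1} there is a $j\in[c]$ with $w_{m-j}\gg S/M^{c+1}$. The
terms $m$ and $m-j$ then give $D(\theta)\gg S/M^{c+3}$, which suffices.

Now suppose that $M=t^{-6/5}$, so that $\log S\le t^{-3\varepsilon/5}$. To
each of the $\gg1/t$ members $m$ of the support in $[1/t,2/t]$ we assign
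another member $m'$. If $\varphi>1/c$, take $m<m'\le m+c$; then
$\|(m'-m)\theta\|\gg1$. If $\varphi\le1/c$, put
$\ell=\lfloor\min(1/t,1/\varphi)\rfloor$ and take $m+\ell<m'\le m+\ell+c$.
Then $(m'-m)\varphi\le2$, so
$$
 Q\|(m'-m)\theta\|\ \ge\ (m'-m)\varphi\ \ge\ \min(\varphi/t,1)\ \ge\ t^{1/5}.
$$
In both cases $w_m,w_{m'}\gg1$, and each $m'$ is used at most $c$ times.
Hence $D(\theta)\gg t^{-3/5}$, which again suffices.
\end{proof}

\subsection{The Asymptotic Formula}

As $x$ increases from 0 to 1, $\nu=\nu(x)$ increases continuously from 0 to
$\infty$. Let $x_n$ be the solution of $\nu(x_n)=n$.

\begin{proposition}\label{analytic}
If $\bP(x)\in\fK$, then \eqref{test} holds, and as $n\to\infty$ through
multiples of $d$,
\begin{equation}\label{asymp}
 a(n)\ \sim\ \frac{d\,\bA(x_n)}{x_n^{\,n}\,\sigma(x_n)\sqrt{2\pi}}.
\end{equation}
\end{proposition}
\begin{proof}
For $d\mid n$, Cauchy's formula gives
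$$
 \frac{a(n)x^n}{\bA(x)}\ =\ \frac d{2\pi}\int_{-\pi/d}^{\pi/d}
 \exp\Big(\sum_mw_m(e^{im\theta}-1)-in\theta\Big)\,{\rm d}\theta.
$$
By Lemmas \ref{tail} and \ref{minor}, the $\theta$ with $\|Q\theta\|\ge1/M$
contribute $o(1/\sigma)$. The rest lie on boundedly many arcs
$\theta=\theta_0+u$, with $\theta_0\in(2\pi/Q)\bbZ$ and $|u|<1/(QM)$. On such
an arc, $m\le M$ implies $\|m\theta\|\ge\|mQu\|/Q=m|u|$. So by Lemma
\ref{tail} there is a constant $\beta>0$ with
\begin{equation}\label{gauss}
 D(\theta)\ \ge\ \beta\sigma^2u^2.
\end{equation}

Suppose $\theta_0\ne0$. For small $t$, an arc that meets the range of
integration then has $\theta_0\notin(2\pi/d)\bbZ$. So some fixed $m_1$ in the
support has $\|m_1\theta_0\|>0$. By \eqref{part id},
$$
 e^{-D(\theta)}\ \le\ \frac{1-x^{m_1}}{|1-x^{m_1}e^{im_1\theta}|}\ \ll\ t.
$$
Together with \eqref{gauss} this gives
$e^{-D(\theta)}\ll t^{1/2}e^{-\beta\sigma^2u^2/2}$, and the arc contributes
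$o(1/\sigma)$.

On the arc about $0$ put $\theta=v/\sigma$. By Lemma \ref{tail},
$\sum m^3w_m\le M\sigma^2+o(1)=o(\sigma^3)$. So for fixed $v$,
$$
 \sum_mw_m(e^{im\theta}-1)-i\nu\theta\ \longrightarrow\ -v^2/2.
$$
Dominated convergence, justified by \eqref{gauss}, now yields
$$
 \frac{a(n)x^n}{\bA(x)}\ =\ \frac d{\sigma\sqrt{2\pi}}
 \Big(e^{-(n-\nu)^2/(2\sigma^2)}+o(1)\Big),
$$
uniformly over the multiples $n$ of $d$. Taking $x=x_n$ gives \eqref{asymp}.
Using the same $x$ for $n-d$ gives $a(n-d)/a(n)\sim x_n^{\,d}\to1$.
\end{proof}

\section{The Main Results}

\subsection{Classes of Bounded Width}

\begin{theorem}\label{main}
Let $\cA$ be an adequate CMSO-class of bounded width over a finite relational
signature, and let $\cP$ be its class of connected members. The following are
equivalent.
\begin{enumerate}
\item $\cA$ has a MSO 0--1 law.
\item $\cA$ has a first-order 0--1 law.
\item $\rho_\bA=1$.
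\item $\rho_\bP\ge1$.
\end{enumerate}
If these hold and $\cP$ has infinitely many isomorphism types, then $a(n)$
satisfies \eqref{asymp}.
\end{theorem}
\begin{proof}
By Lemma \ref{rank lem}(d), $\rho_\bA>0$. So by Theorem \ref{Compton}, (a)
and (b) are equivalent to \eqref{test}. This implies (c), and (c) implies (d)
because $p(n)\le a(n)$.

Assume (d). If $\bP(x)$ is a polynomial, then \eqref{test} holds by Bell's
theorem on polynomially bounded $p(n)$ \cite{Bell2002}. Otherwise
$\rho_\bP=1$. Connectedness is expressible in MSO, so $\cP$ is a CMSO-class
of bounded width. Corollaries \ref{pump cor} and \ref{ineq cor} show that
$\bP(x)\in\fK$, and Proposition \ref{analytic} gives \eqref{test} and
\eqref{asymp}.
\end{proof}

By Lemma \ref{examples}, this contains Theorem \ref{forests}. It also solves
Problem 1 of \cite{BBY}.

\begin{corollary}
An adequate CMSO-class of unary functions, with finitely many unary
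predicates, has a MSO 0--1 law iff its radius is 1.
\end{corollary}
\begin{proof}
Each component of the Gaifman graph has at most one cycle, so the tree-width
is at most 2.
\end{proof}

For classes closed under subgraphs, no width hypothesis is needed.

\begin{corollary}\label{monotone}
An adequate CMSO-class $\cA$ of graphs that has radius 1 and is closed under
subgraphs has a MSO 0--1 law.
\end{corollary}
\begin{proof}
It suffices to show that the tree-width is bounded. Graphs that exclude a
fixed planar minor have bounded tree-width \cite{RoSe}. So if the tree-width
is unbounded, every tree with all degrees 1 or 3 is a minor of a member of
$\cA$. As its degrees are at most 3, some subdivision of it is a subgraph of
that member, and so belongs to $\cA$. By Proposition \ref{FV}, we stay in
$\cA$ if we replace the interior of each subdivided edge, viewed as a path
with marked ends, by a shortest path of the same type. Thus each such tree on
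$n$ vertices has a subdivision in $\cA$ of size $O(n)$. There are
exponentially many such trees, for even $n$, and so $\rho_\bA<1$.
\end{proof}

\subsection{Classes of Unbounded Width}

For arbitrary sequences $p(n)$ it is well known that radius 1 does not imply
\eqref{test}, since $p(n)$ can come in widely spaced bursts. Grids allow a
MSO-sentence to produce such bursts. Recall that a \emph{circle graph} is an
intersection graph of chords of a circle.

\begin{theorem}\label{counter}
There is an adequate MSO-class $\cA$ of planar graphs, with $\rho_\bA=1$ and
$d=1$, in which the proportion of graphs of size $n$ that have an isolated
vertex has lower limit 0 and upper limit 1. There is also such a class of
circle graphs.
\end{theorem}
\begin{proof}
Put $N_1=4$ and $N_{j+1}=2^{2^{N_j}}$. In the planar case let $J_N$ be the
$N\times N$ grid. In the other case let $J_N$ be the graph on $[N^2]$ in
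which $u,v$ are adjacent iff $0<|u-v|\le N$; its \emph{rows} are the $N$
successive intervals of length $N$. Let $\cP$ consist of the one-vertex graph
and the graphs obtained as follows. Take $J_N$, with $N$ one of the $N_j$,
and attach to each vertex of the first row either two leaves or a pendant
path with two new vertices. Let $\cA$ be the class of disjoint unions of
members of $\cP$.

In the first case these graphs are planar. In the second, $J_N$ is the
intersection graph of the intervals $[u,u+N+\frac12]$. None of these contains
another, so $J_N$ is a circle graph. Circle graphs are closed under adding
pendant vertices and under disjoint unions.

\smallskip
\emph{Definability.} It is enough to define $\cP$. The subgraph $J_N$
consists of the vertices that lie on cycles, and the attachments are easily
described once the first row is known. Square grids are MSO-definable, and so
are their two successor relations, after one guesses the coordinates modulo 3
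(\cite{CoEn}, Chapter 5).

In the second version of $J_N$, two distinct vertices are consecutive iff
each of their closed neighborhoods has at most one vertex outside the other.
A MSO-sentence can say that this relation forms a Hamiltonian path, and can
order the path from one end. Let $f(u)$ be the last vertex in the closed
neighborhood of $u$. The sentence goes on to say that $u<v$ are adjacent iff
$v\le f(u)$, and that $f(u+1)$ is the successor of $f(u)$, or is the last
vertex if $f(u)$ is. This characterizes the powers of paths. In the $N$th
power the maps $u\mapsto u+1$ and $u\mapsto u+N$ are definable, and hence so
are the rows. We require the result to be a square grid.

In either case we now have a definable grid $[N]^2$, whose diagonal
identifies row numbers with column numbers. There is a unique subset whose
$i$th row is the binary expansion of $i$ for every $i$. It is definable,
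because the first row represents 1 and each later row is obtained by adding
1. So the relation $i=2^j$ on $[N]$ is definable. We can therefore say that
$N$ belongs to every subset of $[N]$ that contains 4 and is closed under the
partial map $j\mapsto2^{2^j}$.

\smallskip
\emph{Counting.} Let $N=N_j$ and $n=N^2+2N$. As $J_N$ has at most 8
automorphisms,
$$
 2^N/8\ \le\ p(n)\ \le\ 2^N.
$$
Apart from $p(1)=1$, all other values of $p$ vanish. Hence $\rho_\bP=1$, and
$\rho_\bA=1$ by \eqref{part id}. For $j\ge2$ there are at most
$2^{N_{j-1}+1}=2\log_2N$ connected members of size less than $n$. So
$$
 \frac{a(n-1)}{a(n)}\ \le\ \frac{8\,n^{2\log_2N}}{2^N}\ \longrightarrow\ 0
 \qquad\text{as }j\to\infty.
$$
For every $m\ge2$, the quotient $a(m-1)/a(m)$ is the proportion of members of
size $m$ that have an isolated vertex. Its upper limit must be 1, since
$\rho_\bA=1$.
\end{proof}

\begin{corollary}\label{dichotomy}
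Let $\cG$ be a class of graphs that is closed under minors, or closed under
vertex-minors. Then every adequate MSO-class $\cA\subseteq\cG$ of radius 1
has a MSO 0--1 law iff $\cG$ has bounded clique-width.
\end{corollary}
\begin{proof}
One direction is Theorem \ref{main}. Excluding a planar graph as a minor
bounds the tree-width \cite{RoSe}, and excluding a circle graph as a
vertex-minor bounds the rank-width \cite{GKMW}. Either bound implies bounded
clique-width (\cite{CoOl}, \cite{OuSe}). So if $\cG$ has unbounded
clique-width, it contains all planar graphs or all circle graphs, and Theorem
\ref{counter} applies.
\end{proof}

The classes in Theorem \ref{counter} are not closed under deleting vertices.
In view of Corollary \ref{monotone}, this suggests a question that we leave
open.

\begin{problem}
Must an adequate class of radius 1 that is closed under induced substructures
have a MSO 0--1 law?
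\end{problem}

\section{Appendix: Counting Monadic Second-Order Logic}

MSO extends first-order logic by variables for subsets of the universe, with
membership as an atomic formula. CMSO also allows the atomic formulas
$|U|\equiv i\pmod m$, for set variables $U$. A \emph{MSO-class}, respectively
\emph{CMSO-class}, is the class of finite models of one sentence. Auxiliary
structures may be empty and may have relations of arity 0.

The \emph{$q$-type} of a structure is the set of CMSO-sentences true in it
that have quantifier rank $\le q$ and use only moduli $\le q$. A finite
signature has finitely many $q$-types. The \emph{marked union} of
$G_1,\ldots,G_m$ is their disjoint union, with a unary predicate for each
summand and a separate copy of each signature. We use the following standard
form of the Feferman--Vaught theorem (\cite{Cour}; see also \cite{Mak} and
\cite{CoEn}, Chapter 5).

\begin{proposition}\label{FV}
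The $q$-type of a marked union is determined by the $q$-types of its
summands. If new relations are defined on a structure by fixed
quantifier-free formulas, then the $q$-type of the new structure is
determined by that of the old one.
\end{proposition}

A distinguished element of a summand can be treated as a unary predicate. So
the proposition also applies to statements about such an element, when the
other summands are replaced by structures of the same types.

\end{document}
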